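\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
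\newcommand{\gG}{\Gamma}
\newcommand{\gL}{\Lambda}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[Exceptional Orbit Hypersurfaces in General]
{Cohomology and Monodromy of Exceptional Orbit Hypersurfaces of Arbitrary Prehomogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected complex linear algebraic group act on a vector space with an open orbit. We prove that the rational cohomology of this orbit is always an exterior algebra. When the complement of the orbit is a hypersurface, we determine the real cohomology algebra of its Milnor fiber together with the monodromy, and the Betti numbers of its link. The monodromy has order at most two on rational cohomology, and we say exactly when it is trivial. The Milnor fiber has a model built from spheres and from sphere bundles over products of two spheres, and every combination of the nontrivial building blocks occurs. Damon treated determinantal hypersurfaces and equidimensional representations. Here the group need not be reductive, the representation need not be irreducible, and the isotropy group is unrestricted.
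\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a connected complex linear algebraic group with an open orbit $\cU\simeq G/H$ in a representation $V$. Then $V$ is a \emph{prehomogeneous space}, and $\cE=V\setminus\cU$ is its \emph{exceptional orbit variety}. When $\cE$ is a hypersurface, one wants to know the topology of its complement, its link and its Milnor fiber $F$.

Damon \cite{D1} determined these for two classes, extending work of Granger--Mond--Nieto-Reyes--Schulze \cite{GMNS} and Damon--Pike \cite{DP}. The first class consists of the hypersurfaces of singular general, symmetric and skew-symmetric matrices. The second consists of the spaces with $H$ finite. In both, $H^*(\cU;\Q)$ is an exterior algebra. So is $H^*(F;\Q)$, with trivial monodromy, except for symmetric matrices of even size, where it is free of rank two over an exterior algebra \cite[Thms.~3.1 and 5.1]{D1}. The determinantal Milnor fibers were later given Schubert decompositions \cite{D2}. Seade and Verjovsky \cite{SV} describe them, and the Milnor fiber of the $E_6$ cubic, as tangent bundles with explicit monodromy. All of these results start from a known isotropy group. For reducible representations and nonreductive groups there is no list of isotropy groups to start from.

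We remove all restrictions on $(G,V)$. The argument has four parts:
\begin{itemize}
\item[i)] the restriction $H^*(BG)\to H^*(BH)$ is onto, by a standard weight argument;
\item[ii)] we single out a small class of actions of a component group on the generators of the cohomology of a classifying space;
\item[iii)] we prove that this class is closed under passage to generic isotropy groups;
\item[iv)] we insert the resulting form of $H^*(BH)$ into Cartan's model of a homogeneous space.
\end{itemize}
The main work is iii), which is Theorem~\ref{iso}. It uses castling and the table of irreducible spaces of Sato and Kimura \cite{SK}, and the familiar device of taking isotropy groups one composition factor at a time (see \cite{K}). The intermediate groups are disconnected, so the table alone does not suffice.

We deduce in Theorem~\ref{compl} that $H^*(\cU;\Q)$ is an exterior algebra on $r=\rank G-\rank H$ generators, and we compute the cohomology of the link. Our main result, Theorem~\ref{main}, gives a model for $F$ with its monodromy $\sigma$. It shows that $(\sigma^*)^2=1$ on $H^*(F;\Q)$ and that the invariant part is an exterior algebra on $r-1$ generators. The anti-invariant part is zero or has dimension $2^{r-1+m}$ for some $m\geq0$, with an explicit product as its Poincar\'e polynomial. The two patterns found by Damon are exactly the cases with $m=0$.

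These results concern coefficients of characteristic zero. In \S\ref{limits} we show that the integral monodromy can be nontrivial even for a linear free divisor, which gives a negative answer to the general question on geometric triviality raised in \cite[\S1]{D1}. We also show that Theorem~\ref{main} fails for relative invariants that define only a part of $\cE$.

\section{Prehomogeneous Spaces and Classifying Spaces}

Groups are complex linear algebraic groups, and cohomology has real coefficients unless others are shown. The letter $L$ denotes a possibly disconnected group, with identity component $L^0$. An open $L$-orbit in a vector space is connected, so it is also an $L^0$-orbit. The isotropy group of one of its points is called \emph{generic}.

\begin{Lemma}\label{onto}
If $L$ has an open orbit $\cU\simeq L/H$ in a module $V$, then $H^*(BL)\to H^*(BH)$ is onto.
\end{Lemma}
\begin{proof}
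This is the map $H^*_L(V)\to H^*_L(\cU)$. In a given degree $j$, algebraic approximations to the Borel construction identify it with restriction from a smooth variety to an open subset. The image of such a restriction contains the part of weight $j$ \cite[II, 3.2.17]{De}, and $H^j(BH)$ is pure of weight $j$ \cite[III, 9.1.1]{De}.
\end{proof}

\subsection*{Admissible Groups}
Let $\fl$ be the Lie algebra of $L^0/R_u(L)$, the \emph{reductive part} of $L$. The ring $H^*(BL^0)$ is the polynomial ring of Weyl group invariants. Write $X(L)=X(\fl)$ for its graded space of indecomposables. This space is unchanged by isogenies, and is the direct sum of the corresponding spaces for the center and the simple ideals of $\fl$. Let $\gG(L)$ be the image of $\pi_0(L)$ in $GL(X(L))$, or equivalently in $\operatorname{Out}(\fl)$. Then
\begin{equation}\label{BL}
H^*(BL)\simeq\Sym(X(L))^{\gG(L)}.
\end{equation}
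The subspace \emph{moved} by a finite linear group is the sum of its nontrivial irreducible submodules. For $k\geq2$, let $\Delta_k\subset GL_k(\R)$ be the group of diagonal matrices with entries $\pm1$ and determinant $1$.

\begin{Definition}
A finite group $\gG\subset GL(X)$ is \emph{admissible} if
$$X=X^\gG\oplus X_1\oplus\dots\oplus X_c,\qquad \gG=\gG_1\times\dots\times\gG_c,$$
where each \emph{block} $\gG_j\subset GL(X_j)$ is an irreducible real reflection group of rank one or two, or some $\Delta_k$. We call $L$ admissible if $\gG(L)$ is.
\end{Definition}

Connected groups are admissible. We shall use two properties repeatedly.
\begin{itemize}
\item[(A1)] An admissible $\gG$ is generated by \emph{basic involutions}, that is, involutions that lie in one block and move at most a plane.
\item[(A2)] The group induced on a submodule or quotient of $X$ is admissible. Each of its blocks, other than those of rank one, is an entire block of $\gG$.
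\end{itemize}
For (A2), note that different blocks have no common constituent, and that for $k\geq3$ the coordinate lines of $\Delta_k$ are pairwise nonisomorphic. On a proper subset of its coordinates, $\Delta_k$ induces all sign changes. The same remarks show that for $\gG=\gG(L)$ the $X_j$ are graded, and that the coordinates of each $\Delta_k$ can be taken homogeneous.

\subsection*{Changing the Group}
For reductive $L$, we call an $L^0$-module \emph{stable} if $\gG(L)$ fixes its isomorphism class.

\begin{Lemma}\label{change}
Let $L$ have an open orbit $Lv$ in a module $V$.
\begin{itemize}
\item[i)] Suppose that $N\subset L$ is closed and normal, that $L/N$ is connected, and that $Nv$ is open. Then $L_v$ is admissible if and only if $N_v$ is.
\item[ii)] If $L$ is reductive, then $\gG(L_v)$ depends only on the triple $(\fl,\gG(L),V)$, where $V$ is regarded as an $\fl$-module.
\item[iii)] If $L$ is reductive, any finite set of stable modules extends to modules for some group with the same identity component and the same $\gG$.
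\end{itemize}
\end{Lemma}
\begin{proof}
For i), the quotient $L_v/N_v=L/N$ is connected. So $X(L_v)$ is the sum of $X(N_v)$ and a trivial module, and $N_v$ meets all components of $L_v$.

For ii), let $\hat L$ be the group of pairs $(\alpha,g)\in\operatorname{Aut}(\fl)\times GL(V)$ such that $\alpha$ represents an element of $\gG(L)$ and $g(xw)=\alpha(x)g(w)$ for $x\in\fl$, $w\in V$. The automorphism group of the $\fl$-module $V$ is connected, so $\pi_0(\hat L)=\gG(L)$. The image $M$ of $L^0$ is normal in $\hat L$ and transitive on the open orbit, so $\hat L_v/M_v=\hat L/M$. Hence $L_v$ maps onto $\pi_0(\hat L_v)$. Thus $\gG(L_v)$ is the group induced by $\hat L_v$, which depends only on the triple.

For iii), form $\hat L$ with one $g$ for each module. It has a finite subgroup $\Phi$ meeting every component \cite[5.11]{BS}, and we take $L^0\rtimes\Phi$.
\end{proof}

\subsection*{Mild Representations}
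Let $L$ be reductive, with generic isotropy group $H$ in $V$, and put $H_1=H\cap L^0$. We call $V$ \emph{mild} if $\gG(H_1)$ moves at most a line.

\begin{Lemma}\label{mild}
If $L$ is admissible and $V$ is mild, then $H$ is admissible.
\end{Lemma}
\begin{proof}
We have $L=L^0H$, and the surjection $H^*(BL^0)\to H^*(BH_1)$ is $H$-equivariant. If $\gG(H_1)=1$, then $X(H)$ is a quotient of $X(L)$ and (A2) applies. Otherwise $\gG(H_1)$ is generated by a reflection $\rho$, central in $\gG(H)$, with eigenspace decomposition $X(H)=\R x\oplus Y$. Then $\gG(H)$ is the product of $\langle\rho\rangle$ and the group induced on $Y$. Since $H^*(BH_1)=\R[x^2]\otimes\Sym Y$, the module $Y$ is a quotient of $X(L)$, and (A2) applies again.
\end{proof}

Let $\fl_V$ be the sum of the simple ideals acting nontrivially on $V$, and let $\fn$ be the isotropy algebra in $\fl_V$ of a point of the open orbit. The algebra $\operatorname{Lie}(H)/\fn$ lies in $\fl/\fl_V$ and contains its semisimple part, so $H_1$ acts on it by inner automorphisms. Hence $\gG(H_1)$ moves only vectors of $X(\fn)$. So $V$ is mild in each of the following cases.
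\begin{itemize}
\item[(M1)] The reductive part of $\fn$ is an ideal of $\fgl_2$, $\fsl_2^2$, $\fsl_3$, $\fg_2\oplus\fsl_2$, $\fso_7$, $\mathfrak f_4$ or $\fsp_{2j}\oplus\C$. Indeed, outer automorphisms of these move at most a line.
\item[(M2)] $V$ is the representation space of a quiver whose graph is a forest, with spaces $V_i$ at the vertices, and $\fl_V=\bigoplus\fsl(V_i)$, while the center of $\fl$ acts by a scalar on each arrow. Indeed, $L^0$ then acts through the image of $\prod GL(V_i)$. The isotropy groups of that product are unit groups of algebras, so they are connected and act trivially on $X(\fn)$.
\end{itemize}

\section{Structure of the Generic Isotropy Groups}

\begin{Thm}\label{iso}
If an admissible group acts by affine transformations on an affine space with an open orbit, then its generic isotropy group is admissible.
\end{Thm}

The invariants of $\Delta_k$ are generated by $p_i=x_i^2$ and $e=x_1\cdots x_k$. So \eqref{BL} gives the following consequence.

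\begin{Corollary}\label{ring}
For every prehomogeneous space of a connected group, $H^*(BH)$ is a tensor product of a polynomial ring and of rings
$$\R[p_1,\dots,p_k,e]/(e^2-p_1\cdots p_k),\qquad k\geq2.$$
\end{Corollary}

Before the proof we describe how an admissible group $\gG=\gG(L)$ can act on $\fl$. A \emph{piece} is the sum of a $\gG$-orbit of simple ideals.

\begin{Lemma}\label{pieces}
Let $L$ be admissible.
\begin{itemize}
\item[i)] If $X(L)$ contains a transitive permutation module of degree $n\geq3$, then $n\leq4$, and the nontrivial part of this module is an entire block, $S_3$ or $\Delta_3$.
\item[ii)] A piece $\fp$ on which $\gG$ acts nontrivially is of one of two kinds.

\emph{Thin:} $\fp$ is $\fsl_3$ or $\fso_{2n}$ with $n\geq2$ (including $\fsl_2^2$ and $\fsl_4$), and $\gG$ acts on $X(\fp)$ through one reflection.

\emph{Thick:} $\fp$ is $\fsl_5$, $\fsl_6$, $\fe_6$, $\fsl_3^2$, $\fsp_4^2$, $\fg_2^2$, $\fsl_2^3$, $\fsl_2^4$, or $\fso_8$ with $S_3$ acting, and the moved part of $X(\fp)$ is exactly one block.
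\end{itemize}
\end{Lemma}
\begin{proof}
For i), the induced admissible group has the vertices of a simplex as an orbit. This orbit is not a nontrivial product, so there is only one block. If it is dihedral, then $n=3$. If it is $\Delta_k$, then it acts simply transitively, so $2^{k-1}=n=k+1$ and $k=3$. Now use (A2).

For ii), write $\fp=\fq^n$ with $\fq$ simple. If $n\geq3$, then by i) the block permuting the ideals moves only their quadratic invariants, so $\fq=\fsl_2$. If $n=2$, exchanging the ideals moves at least $\rank\fq$ dimensions, so $\rank\fq\leq2$ by (A1). If $n=1$, the outer automorphism of $\fsl_j$ moves $\lfloor(j-1)/2\rfloor$ dimensions, so $j\leq6$. This gives the list.

In the thick cases the group induced on $X(\fp)$ is $\Delta_2$, $\Delta_3$ or $S_3$, so (A2) gives the last claim. Only $\fsl_3^2$ needs comment. The subgroups of its outer automorphism group that exchange the ideals and are generated by involutions are of the forms $\Delta_2$, $\Delta_3$, and the full group of order $8$. The last is not admissible: it acts faithfully and irreducibly on the plane of cubic invariants, and also moves a quadratic invariant.
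\end{proof}

\subsection*{Proof of Theorem \ref{iso}: Reductions}
We use induction on the dimension of the affine space. Let $L$ be the group, $H$ the generic isotropy group, and $V$ the module of translations.

If $V$ has a proper nonzero submodule, we apply the induction hypothesis to the quotient affine space, and then to the action of its generic isotropy group on the fiber. So let $V$ be irreducible. Then $R_u(L)$ acts by translations, which form a submodule. If this submodule is $V$, then $L=R_u(L)H$, and $H$ has the same reductive quotient as $L$. Otherwise we can divide by $R_u(L)$. Then $L$ is reductive and has a fixed point, so the action is linear.

By Lemma~\ref{change} we may now work with the triple $(\fl,\gG,V)$, and may assume that the image of $\fl$ contains the scalars. If $V$ is a sum of two nonzero stable modules, we choose $L$ to preserve both and use induction. So we may assume that
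$$V=W_1\oplus\dots\oplus W_s$$
is the sum of one $\gG$-orbit of pairwise nonisomorphic irreducible $\fl$-modules.

Suppose that $V=Y\otimes\C^n$, where $\C^n$ is the standard module of a $\gG$-stable ideal $\fsl_n$, and put $y=\dim Y$. Then $\gG$ acts trivially on this ideal, and we may take $L=L_Y\times GL_n$. If $y\leq n$, then $H$ has reductive quotient $L_Y\times GL_{n-y}$, so it is admissible. If $n<y<2n$, then $H$ is the stabilizer in $L_Y$ of a generic $n$-plane in $Y$. It is therefore the generic isotropy group of $L_Y\times GL_{y-n}$ on the smaller space $Y^*\otimes\C^{y-n}$; this is castling.

If instead the ideal $\fsl_n$ is not $\gG$-stable, then a conjugate ideal gives a second tensor factor, so $n$ divides $y$. The case $y=n$ is $\C^n\otimes\C^n$, which is mild by (M2). We may thus assume:
\begin{equation}\label{red}
\text{if $V=Y\otimes\C^n$ for an ideal $\fsl_n$, then $\dim Y\geq2n$.}
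\end{equation}

\subsection*{The Case of One Summand}
If $s=1$, then by \eqref{red} either $\dim V=1$, which is mild, or $V$ is a nontrivial entry in the table of reduced irreducible prehomogeneous spaces \cite[\S7]{SK}. That table, reproduced in \cite{Gl}, also gives the generic isotropy algebras.

If there is no relative invariant, the open orbit is simply connected and $H_1$ is connected. For $GL_n$ on $S^2\C^n$ the isotropy group is $O_n$, and for $Sp_{2n}\times GL_{2m}$ it is connected. These cases are mild. Every other entry satisfies (M1), except the following.

\smallskip
(a) \emph{The spin or half-spin modules of $\fso_{11}$, $\fso_{12}$, $\fso_{14}$, the module $\C^{56}$ of $\fe_7$, and $\C^8\otimes\C^2$ for $\fso_7\oplus\fsl_2$.} The isotropy algebras are $\fsl_5$, $\fsl_6$, $\fg_2^2$, $\fe_6$ and $\fsl_3\oplus\C$.

(b) \emph{$\gL^3\C^6$}, with isotropy algebra $\fsl_3^2$.

(c) \emph{$J\otimes\C^2$, where $J$ is the simple cubic Jordan algebra of dimension $9$, $15$ or $27$; and $\C^2\otimes\C^2\otimes\C^2$ with $\gG$ permuting the factors transitively.} The isotropy algebras are $\C^2$, $\fsl_2^3$, $\fso_8$ and $\C^2$.

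(d) \emph{$\C^n\otimes\C^m$ for $\fso_n\oplus\fsl_m$, with $\gG$ acting on this algebra through a character $\epsilon:\gG\to O_n/SO_n$.}

\smallskip
In (a)--(c), $\gG$ acts on $\fl_V$ trivially or through one thick piece. So the triple is the product of an admissible triple with zero module and a triple with Lie algebra $\fl_V\oplus\C$. It suffices to treat the latter.

In (a), outer automorphisms act on $X(H)$ by sign changes of two coordinates. Every group of such sign changes is admissible.

In (b), the isotropy group of $e_{123}+e_{456}$ in $GL_6$ is $(SL_3\times SL_3)\rtimes\Z_2$. The exchange acts on the Chern classes $(c_2-c_2',\,c_3+c_3',\,c_3-c_3')$ with signs $(-,+,-)$. The outer automorphism of $\fsl_6$, if present, dualizes both factors and contributes $(+,-,-)$. So $\gG(H)$ is $\Delta_2$ or $\Delta_3$.

In (c), $\gG(H)$ moves at most a plane, and it contains a reflection. For $J$, conjugation by a transposition matrix preserves the generic pencil of traceless diagonal matrices and gives one. In the last case, a transposition of tensor factors fixes $e_{111}+e_{222}$ and gives one. A finite subgroup of $O_2(\R)$ containing a reflection is a reflection group, hence admissible.

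In (d), $H$ has factors $SO_m$ and $SO_{n-m}$. Its components act through the triples $(\gamma,\eta_1,\eta_2)$ with $\gamma\in\gG$ and $\eta_1\eta_2=\epsilon(\gamma)$, where $\eta_1,\eta_2$ are the determinants on $O_m$ and $O_{n-m}$. The case is mild unless $m$ and $n-m$ are both even, and then $\eta_1,\eta_2$ are the signs on the two Euler classes. If $\epsilon=1$, we obtain $\gG\times\Delta_2$. Otherwise the Euler class of $\fso_n$ is a coordinate of a block of rank one or of a block $\Delta_k$. That block is replaced by two blocks of rank one, or by $\Delta_{k+1}$, respectively. So $H$ is admissible.

\subsection*{The Case of Several Summands}
Let $s\geq2$. The module $W=W_1$ is the tensor product of a character of the center and irreducible modules $W_\fp$ of the pieces. Call $\fp$ \emph{mobile} if the number $s_\fp$ of $\gG$-conjugates of $W_\fp$ exceeds $1$, and then put $\beta_\fp=\dim W_\fp$. Note that $s_\fp$ divides $s$. Let $A$ be the tensor product of the other $W_\fp$, and let $\fl_A\subset\fsl(A)$ be the image of their pieces. Then
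$$V=A\otimes B,\qquad B=B_1\oplus\dots\oplus B_s,$$
where the mobile pieces and the center act on $B$. We call $A$ \emph{standard} if $\fl_A=\fsl(A)$. Put
$$a=\dim A,\qquad \beta=\dim B_i=\prod\beta_\fp,\qquad b=s\beta,\qquad D=\sum\dim\fp,$$
where $\fp$ runs over the mobile pieces. Let $z+1\leq s$ be the dimension of the image of the center. We call $V$ \emph{split} if $z=s-1$.

The list in Lemma~\ref{pieces} gives
\begin{equation}\label{delta}
\dim\fp\leq s_\fp\,\delta(\beta_\fp),\qquad \delta(2)=3,\ \ \delta(3)=8,\ \ \delta(4)=10,\ \ \delta(j)=3j\ \ (j\geq5).
\end{equation}
Here we use that a module of $\fso_{2n}$ not fixed by $O_{2n}$ has dimension at least $2^{n-1}$.

The next lemma uses the fact that an open orbit excludes nonconstant invariant rational functions. In it and afterwards, duality and polynomial invariants refer to $[\fl,\fl]$.

\begin{Lemma}\label{obst}
In this situation the following hold.
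\begin{itemize}
\item[i)] If $V$ is not split, then $W$ has no nonconstant polynomial invariant.
\item[ii)] If $V$ is split and $\beta\geq2$, then $s=2$ and there is one mobile piece. It is thin, and its moved line forms a block $\Delta_2$ with a line from the center.
\item[iii)] If two distinct summands are dual and nontrivial, they are standard modules, or their duals, of a single ideal $\fsl_n$ or $\fsp_{2n}$.
\item[iv)] If $A$ is self-dual and $\beta<a$, then $A$ is symplectic and $\beta\in\{1,a-1\}$.
\item[v)] If $s=2$ and $2\leq a\leq b-2$, then $B_1$ and $B_2$ are neither dual to each other nor both orthogonal.
\end{itemize}
\end{Lemma}
\begin{proof}
i) The conjugates of a homogeneous invariant give $s$ algebraically independent relative invariants. Their characters are dependent, so some nonconstant monomial in them is invariant.

ii) The $s$ central characters span a permutation module in $X(L)$. If $s\geq3$, then by Lemma~\ref{pieces} a block acting only on the center permutes the summands transitively, and no piece is mobile. So $s=2$. A basic involution exchanging the summands moves a central line and acts on each mobile piece. Hence there is one such piece, and it is thin. Both moved lines carry the same character of $\gG$, so the block is $\Delta_2$.

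iii) Let $\mu(w,w')\in[\fl,\fl]^*$ be given by $x\mapsto\langle w',xw\rangle$. The function $(\mu,\mu)/\langle w',w\rangle^2$, formed with the Killing form, is invariant. Let $\lambda$ and $\nu$ be the highest and lowest weights of the first summand. If $\lambda-\nu$ is not a root, take $w=w_\lambda+w_\nu$ and $w'=w_\lambda^*-w_\nu^*$. Then $\langle w',w\rangle=0$ and $\mu=\lambda-\nu$, so the function is not constant. Hence $\lambda-\nu$ is a root that is a sum of two nonzero dominant weights. Only the highest roots of $\fsl_n$ and $\fsp_{2n}$ have this property, and the claim follows.

iv) A generic vector determines two generic $\beta$-planes $Y_1,Y_2\subset A$. Passing to orthogonal complements if necessary, we may take them of dimension $j=\min(\beta,a-\beta)$. If $A$ is orthogonal or $j$ is even, they are nondegenerate. Their orthogonal projections then give the invariant $\tr(\pi_1\pi_2)$, which takes both values $j$ and $0$. If $A$ is symplectic and $j\geq3$ is odd, let $\ell_i$ be the radical of $Y_i$. The same argument applies to $Y_1\cap\ell_2^\perp$ and $Y_2\cap\ell_1^\perp$ in $(\ell_1+\ell_2)^\perp$.

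v) There is an open orbit on the Grassmannian $\Gr(a,B)=\Gr(b-a,B^*)$, so we may consider planes of dimension between $2$ and $\beta$. Such a plane would inherit a generic bilinear form $M$, or a generic pair of quadratic forms $Q_1,Q_2$, each defined up to a scalar. Then $\tr(M^{-1}M^T)$, or $\tr(Q_1^{-1}Q_2)\tr(Q_2^{-1}Q_1)$, would be a nonconstant invariant.
\end{proof}

We now show that $V$ is mild, with one exception.

\smallskip
\emph{Step 1: $A$ is neither standard nor self-dual.}
Then $a\geq6$ and $\dim\fl_A\leq a^2/4+2$. For a tensor product this bound follows from $a_1^2+a_2^2-2\leq(a_1a_2)^2/4+2$. For simple $\fl_A$ it follows from the smallest dimensions of such modules in types $A$, $D$ and $E_6$. An open orbit requires
\begin{equation}\label{dim}
ab\leq\dim\fl_A+D+z+1.
\end{equation}
If $a<2b$, then $b\geq4$ and \eqref{dim} gives $D+z\geq6b-12$. But for $\beta\leq2$ we have $D+z\leq s\beta^2-1<2b$. For $\beta\geq3$ we have $b\geq6$, and $D+z<3b+b/3$ by \eqref{delta}. Both are contradictions.

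So $a\geq2b$. By \eqref{red}, $V$ is then a nontrivial reduced irreducible space for $\fl_A\oplus\fgl(B)$. Writing $\C^{16}$ for a half-spin module of $\fso_{10}$, the Sato--Kimura table leaves these possibilities for $A$:
\begin{align*}
b=2:&\quad S^2\C^3,\ \ \C^3\otimes\C^3,\ \ \gL^2\C^6,\ \ \C^{27},\ \ \gL^2\C^{2m+1},\ \ \C^{16};\\
b=3:&\quad \C^2\otimes\C^3,\ \ \gL^2\C^5,\ \ \C^{16};\qquad\qquad b=4:\quad \gL^2\C^5.
\end{align*}
The first four have an irreducible cubic invariant $\varphi$, and $d\varphi_x(y)^3/(\varphi(x)^2\varphi(y))$ is a nonconstant invariant on $V=A\oplus A$. The cases $\C^2\otimes\C^3$ and $\gL^2\C^5$ with $b\geq3$ violate \eqref{dim}, since $D+z\leq2$ for $b=3$ and $D+z\leq7$ for $b=4$. In the other three cases $\fl_V=\fl_A$, so $\fn$ is an ideal of the tabulated isotropy algebra. That algebra has reductive part $\fgl_2$, $\fg_2\oplus\fsl_2$ or $\fsl_2^2$, so (M1) holds.

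\smallskip
\emph{Step 2: $\beta=1$.}
From now on $A$ is standard or self-dual. If it is standard, (M2) holds. Otherwise $\fl_A=\fsp(A)$ by Lemma~\ref{obst}\,iii). Then $\fn$ is the stabilizer of some vectors, its reductive part is symplectic, and (M1) holds.

\smallskip
We may now assume $\beta\geq2$. If $A$ is standard, then $a\leq b/2$ by \eqref{red}. If not, Lemma~\ref{obst}\,iv) gives $3\leq a\leq\beta+1$, where $a=\beta+1$ requires $A$ symplectic; in particular $\beta\geq3$. So either $a=1$ or $2\leq a\leq b-2$. The open orbit on $\Gr(a,B)$ gives
\begin{equation}\label{gr}
b-1\leq D+z,\qquad\text{and}\qquad 2(b-2)\leq D+z\ \text{ if } a\geq2.
\end{equation}

\emph{Step 3: at least two simple ideals act on $B_1$.}
If $V$ were split, the mobile piece would be $\fsl_2^2$ with $\beta\geq6$, contrary to \eqref{gr}. So $z\leq s-2$, and \eqref{gr} gives
\begin{equation}\label{star}
s(\beta-1)<D.
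\end{equation}

Suppose first that there are several mobile pieces and that $s>2$. Then $s\geq2s_\fp$ for each of them. For a thin piece this holds because $s_\fp=2$. For a thick piece it holds because its block acts on no other piece and no other block acts on it. So \eqref{delta} and \eqref{star} give $2(\beta-1)<\sum\delta(\beta_\fp)$. The only solution has two pieces, with $\beta_\fp=2$ and $3$. The first piece is $\fsl_2^n$, and $10n\leq5s<D\leq3n+16$. Thus $n=2$, $s=4$, $b=24$ and $D+z\leq24$. Hence $a=1$ and $\dim\fn\leq1$, so (M1) holds.

If there is one mobile piece, \eqref{star} and Lemma~\ref{pieces} leave only $\fsl_2^4$, with $s=2$ and $B_1=\C^2\otimes\C^2$. If there are several and $s=2$, a basic involution exchanging the summands acts on all of them. So there are exactly two, both thin. Then \eqref{star} leaves for $B_1$ only
$$\C^2\otimes\C^2,\quad \C^2\otimes S^2\C^2,\quad \C^2\otimes\C^8,\quad \C^3\otimes\C^4,\quad \C^2\otimes\C^3,\quad \C^2\otimes\C^4.$$
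Here $\C^8$ is a module of $\fso_8$, and the other $\C^n$ are standard modules of $\fsl_n$.

For $a\geq2$, \eqref{gr} allows only $\C^2\otimes\C^2$, which Lemma~\ref{obst}\,v) excludes. So $a=1$. The first three modules have invariants, contrary to Lemma~\ref{obst}\,i). The fourth is excluded by Lemma~\ref{obst}\,iii). The last two give the quivers $\C^2\to\C^n\to\C^2$, and (M2) holds.

\smallskip
\emph{Step 4: one simple ideal acts on $B_1$, and $a\geq2$.}
Let $\fp$ be the mobile piece. By \eqref{gr}, $s(2\beta-1)\leq\dim\fp+3$. With \eqref{delta} this forces $s=s_\fp$, and leaves the following cases:
\begin{itemize}
\item $B=\C^n\oplus(\C^n)^*$ for $\fp=\fsl_n$;
\item $s=2$, and $B_1$ is an orthogonal module of dimension $8$, $5$ or $7$, for $\fp=\fso_8$, $\fsp_4^2$ or $\fg_2^2$;
\item $B$ is the sum of one standard module for each ideal of $\fp=\fsl_2^n$, $\fsl_3^2$ or $\fsp_4^2$.
\end{itemize}
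Lemma~\ref{obst}\,v) excludes the first two. In the third, (M2) holds if $A$ is standard and $\fp\neq\fsp_4^2$. Otherwise $\beta\in\{3,4\}$, $a\leq4$, and $\fp$ is thick. So $V$ is not split, and $A\otimes B_1$ has no invariant. This excludes $a=\beta$. For $\fsp_4^2$ it also excludes $a=2$ and $\fl_A=\fso_3$, by means of the skew form induced on $A^*$.

Two cases remain. In the first, $\fp=\fsp_4^2$ and $\fl_A=\fsl_3$. The image of $\fn$ in $\fsl_3$ fixes two independent skew forms, and the kernel fixes a hyperplane of each $B_i$ pointwise. So $\fn$ is unipotent. In the second, $\fp=\fsl_3^2$ and $\fl_A\subset\fsp_4$. Then $\fn$ is the stabilizer in $\fl_A$ of two generic vectors of $\gL^3A\simeq A$, so it embeds in $\fsl_2$. In both cases (M1) holds.

\smallskip
\emph{Step 5: one simple ideal acts on $B_1$, and $a=1$.}
If $W$ is a standard module of $\fsl_n$ or its dual, (M2) holds, with a separate one-dimensional vertex for each summand. If $W$ is the standard module of $\fsp_4$, the reductive part of $\fn$ is an ideal of $\fsl_2^2$, and (M1) holds. Assume that $W$ is none of these.

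If $V$ is not split, $W$ is prehomogeneous without invariants. For the ideals in Lemma~\ref{pieces}, the Sato--Kimura table leaves only $\gL^2\C^5$ and $\C^{16}$, up to duality. As the piece is mobile, $W^*$ also occurs in $V$. This contradicts Lemma~\ref{obst}\,iii).

If $V$ is split, then $\fp$ is thin and $2\beta\leq\dim\fp+2$. So $W$ is $S^2\C^2$, $S^3\C^2$, or a half-spin module of $\fso_8$, $\fso_{10}$ or $\fso_{12}$. For $S^3\C^2$ and for $\fso_8$ we have $\fn=0$ and $\fn=\fg_2$, so (M1) holds. Lemma~\ref{obst}\,iii) excludes $\fso_{10}$. For $\fso_{12}$, each $W_i$ has a quartic invariant $q_i$ and a quadratic moment map $\mu_i$ whose image spans $\fso_{12}$. If the invariant $(\mu_1,\mu_2)^2/(q_1q_2)$ were constant, then $(\mu_1(w_1),g\mu_2(w_2))$ would not depend on $g\in Spin_{12}$. This would force $\mu_2=0$, so this case is excluded too.

There remains $W=S^2\C^2$, the exception. By Lemma~\ref{obst}\,ii), the triple is the product of an admissible triple with zero module and the triple of $(GL_2\times GL_2)\rtimes\Z_2$ acting on $S^2\C^2\oplus S^2\C^2$. The latter has isotropy group $(O_2\times O_2)\rtimes\Z_2$, which gives the dihedral block of order $8$. So $H$ is admissible here as well. With Lemma~\ref{mild}, this proves Theorem~\ref{iso}. \qed

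\section{Topology of the Complement, Link, and Milnor Fiber}

Let $G$ be connected, with open orbit $\cU=V\setminus\cE\simeq G/H$. Put $N=\dim V$ and $r=\rank G-\rank H$. A \emph{model} of a manifold is a commutative differential graded algebra joined to its de Rham algebra by quasi-isomorphisms. We state the results first and prove them afterwards.

\begin{Thm}\label{compl}
For every prehomogeneous space, $H^*(\cU;\Q)$ is an exterior algebra on $r$ generators of odd degrees $2d_i-1$. The $d_i$ are determined by the Poincar\'e series of the classifying spaces:
$$\prod_{i=1}^r(1-t^{2d_i})=P_{BH}(t)/P_{BG}(t).$$
As a graded vector space, the reduced rational cohomology of the link of $\cE$ is obtained from this algebra by deleting its top degree and raising degrees by $2N-2-\sum(2d_i-1)$.
\end{Thm}

For the Milnor fiber we need two families of algebras with involution. For $a,b\geq1$, let $\deg u=2a$ and $\deg v=2b$, and put
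\begin{align*}
\cA_a&=\R[u]/(u^2), & d&=0,\\
\cB_{a,b}&=\R[u,v]/(u^2,v^2)\otimes\gL(\eta), & d\eta&=uv.
\end{align*}
The involution negates $u$ and $v$ and fixes $\eta$. These are models of $S^{2a}$ and of an $S^{2a+2b-1}$-bundle over $S^{2a}\times S^{2b}$ with nonzero Euler class. For algebras $\cC_j=\cC_j^+\oplus\cC_j^-$ with involution, consider the subalgebra
$$\cC_1\circ\dots\circ\cC_n=\Big(\bigotimes_j\cC_j^+\Big)\oplus\Big(\bigotimes_j\cC_j^-\Big)$$
of the tensor product. We give it the involution that negates the second summand. For $n=0$ the symbol means $\R$ with the trivial involution. Note that $\cA_a\circ\cA_{a'}=\cA_{a+a'}$.

\begin{Thm}\label{main}
Suppose that $\cE$ is a hypersurface. Let $f$ be its reduced equation, or any polynomial with zero set $\cE$ that is not a proper power. Let $\chi_f$ be the character of $f$, let $F=f^{-1}(1)$, and let $\sigma$ be the monodromy.
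\begin{itemize}
\item[i)] $F$ has a model
$$\gL\otimes(\cC_1\circ\dots\circ\cC_n),\qquad n\geq0,$$
whose involution induces $\sigma^*$. Here $m$ of the factors are algebras $\cB_{a_j,b_j}$, there is at most one further factor $\cA_{a_0}$, and $\gL$ is an exterior algebra on $r-1-m$ closed invariant generators of odd degree.
\item[ii)] $(\sigma^*)^2=1$ on $H^*(F;\Q)$, and the invariant subalgebra is an exterior algebra on $r-1$ generators.
\item[iii)] $\sigma^*\neq1$ if and only if $\chi_f=\psi^2$ for a character $\psi$ of $G$ that is trivial on the centralizer $Z_H(T)$ of a maximal torus $T$ of $H$. In that case the $(-1)$-eigenspace has Poincar\'e polynomial
$$P_\gL(t)\;t^{2a_0}\prod_{j=1}^m\big(t^{2a_j}+t^{2b_j}\big)\big(1+t^{2a_j+2b_j-1}\big),$$
where $a_0=0$ if there is no factor $\cA_{a_0}$.
\item[iv)] $H^*(F;\Q)$ is free over its invariant subalgebra if and only if $m=0$. The rank is then one or two.
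\item[v)] Every product $\cC_1\circ\dots\circ\cC_n$ of the algebras $\cA_a$ and $\cB_{a,b}$ occurs, with some $\gL$, for a reductive $G$ and a reduced $f$.
\end{itemize}
\end{Thm}

The proof shows how to read off the factors from $\gG(H)$. Table~\ref{tab} gives examples. The homogeneous spaces in it are classical.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
$f$ & $H^0$ (locally) & $\gG(H)$ & Model of $F$\\
\hline
$\det$ on $S^2\C^{2a}$ & $SO_{2a}$ & one reflection & $\gL\otimes\cA_a$\\
$\det(M^TM)$ on $\C^{2a+2b}\otimes\C^{2a}$ & $SO_{2a}\times SO_{2b}$ & $\Delta_2$ & $\gL\otimes\cB_{a,b}$\\
quartic on $\gL^3\C^6$ & $SL_3\times SL_3$ & $\Delta_2$ & $\cB_{2,3}$\\
quartic of $Spin_{12}$ on $\C^{32}$ & $SL_6$ & $\Delta_2$ & $\cB_{3,5}$\\
quartic of $E_7$ on $\C^{56}$ & $E_6$ & $\Delta_2$ & $\cB_{5,9}$\\
\hline
\end{tabular}
\caption{Some Milnor fibers with nontrivial monodromy. The first row is the exceptional family of \cite{D1}.}
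\label{tab}
\end{table}

\begin{Example}
For $\gL^3\C^6$ we have $F=SL_6/(SL_3\times SL_3)$ and $r=2$. The invariant cohomology lies in degrees $0$ and $19$, and the anti-invariant cohomology in degrees $4,6,13,15$. The Massey product $\langle u,u,v\rangle=\pm[u\eta]$ is nonzero, in agreement with the known nonformality of this homogeneous space. Its cohomology has neither of the two forms found in \cite{D1}.
\end{Example}

\subsection*{Proofs of the Theorems}
For a graded polynomial ring $S=\R[y_1,\dots,y_\ell]$ and a graded $S$-algebra $R$, let
$$\cK(S;R)=R\otimes\gL(\eta_1,\dots,\eta_\ell),\qquad d\eta_i=y_i,$$
be the Koszul algebra. Up to isomorphism it does not depend on the choice of generators.

We use Cartan's theorem (\cite{C}, see also \cite{GHV}): for a compact connected Lie group $K$ and a closed connected subgroup $K_1$, the algebra $\cK(H^*(BK);H^*(BK_1))$ is a model of $K/K_1$. By averaging the choices, its map to the invariant forms can be made equivariant for any compact group of automorphisms of the pair. Taking invariants extends the theorem to disconnected $K_1$. Passing to maximal compact subgroups, as in \cite[\S1]{D1}, extends it to algebraic groups.

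\begin{proof}[Proof of Theorem \ref{compl}]
Put $S=H^*(BG)$ and $R=H^*(BH)$. By Theorem~\ref{iso}, $R=\bigotimes_{j\geq0}R_j$, where $R_0=\Sym(X^\gG)$ and $R_j=\Sym(X_j)^{\gG_j}$ for the blocks of $\gG=\gG(H)$. Let $P_j\to R_j$ be a minimal presentation. Thus $P_j=\R[p_1,\dots,p_k,e]$ for a block $\Delta_k$, and $P_j=R_j$ otherwise.

By Lemma~\ref{onto}, the generators of the $P_j$ lift to part of a system of generators of $S$. We can choose the other generators in the kernel of $S\to R$. Hence
\begin{equation}\label{split}
\cK(S;R)\simeq\gL_0\otimes\bigotimes_j\cK(P_j;R_j),
\end{equation}
where $\gL_0$ is an exterior algebra with zero differential. If $P_j=R_j$, the corresponding factor is quasi-isomorphic to $\R$. For a block $\Delta_k$, the ring $R_j$ is free over $\R[p_1,\dots,p_k]$. So the factor is quasi-isomorphic to $\R[e]/(e^2)\otimes\gL(\eta)$ with $d\eta=e$, and hence to $\gL(e\eta)$.

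Thus $H^*(\cU)$ is an exterior algebra. It has one generator of degree $2d_i-1$ for each member, of degree $2d_i$, of a regular sequence generating $\ker(S\to R)$. There are $\dim S-\dim R=r$ of these, and the formula for the $d_i$ follows. The statement descends to $\Q$: lifts of a basis of the rational indecomposables define a map from an exterior algebra, and this map becomes bijective over $\R$.

For the link we argue as in \cite[\S1]{D1}. Alexander duality identifies its reduced cohomology in degree $j$ with $\widetilde H_{2N-2-j}(\cU;\Q)$, and the Betti numbers of an exterior algebra are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial $f$ is a homogeneous relative invariant. Since it is not a proper power, $F$ is connected. As in \cite[\S2]{D1}, let $G'$ be the identity component of $\ker\chi_f$, and write $\chi_f=\chi^\nu$ with $\ker\chi=G'$ and $\nu\geq1$. Take $H$ to be the isotropy group of a point of $F$. The group $\ker\chi_f$ is transitive on $F$, hence so is $G'$. Therefore $F=G'/H'$ with $H'=H\cap G'$, and $\chi$ identifies $H/H'$ with the group of $\nu$-th roots of unity.

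A path $g_t$ in $G$ with $g_0=1$ and $\chi_f(g_t)=e^{2\pi it}$ transports the fibers of $f$. Its endpoint lies in the connected coset $\chi^{-1}(e^{2\pi i/\nu})$, which contains an element $h$ of a maximal compact subgroup of $H$. So $\sigma$ is homotopic to the map of $G'/H'$ induced by conjugation by $h$.

Put $S'=H^*(BG')=S/(c_1(\chi))$ and $R'=H^*(BH')$. The element $h$ acts trivially on $S'$. So $\cK(S';R')$ is a model of $F$, on which the monodromy acts through the generator $h$ of $H/H'$ on $R'$. Since $\chi|_H$ has finite order, $S'$ maps onto $R\subset R'$.

Now $R'=\Sym(X(H))^{\gG'}$, where $\gG'=\gG(H')$. The group $\gG/\gG'$ is cyclic, and by (A1) it is generated by involutions. So $\gG'$ is the kernel of a character $\epsilon:\gG\to\{\pm1\}$. Let $\epsilon_j$ be its restriction to the block $\gG_j$, and put $R_j'=\Sym(X_j)^{\ker\epsilon_j}$. Then $R'$ is the tensor product of $R_0$, of the $R_j$ with $\epsilon_j=1$, and of the $\circ$-product of the $R'_j$ with $\epsilon_j\neq1$.

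We split $S'$ as in \eqref{split}. The $\circ$-product preserves equivariant quasi-isomorphisms. So the model becomes an exterior algebra tensored with the $\circ$-product of the algebras $\cK(P_j;R_j')$ with $\epsilon_j\neq1$. We compute these.

For a reflection block, $R_j'=R_j\oplus R_ju$, where $u$ is the product of the equations of the mirrors of the reflections on which $\epsilon_j=-1$ (see \cite{St}). This ring is free over $P_j=R_j$, and $u^2$ is an invariant of positive degree. So $\cK(P_j;R_j')$ is quasi-isomorphic to $\cA_a$, where $2a=\deg u$.

For a block $\Delta_k$, $\epsilon_j$ is the character of $u=\prod_{i\in I}x_i$ for a proper nonempty subset $I$ of the coordinates. Put $v=\prod_{i\notin I}x_i$. Comparing monomials gives
$$R_j'=\R[p_1,\dots,p_k,u,v]\Big/\Big(u^2-\prod_{i\in I}p_i,\ \ v^2-\prod_{i\notin I}p_i\Big),\qquad e=uv.$$
This ring is free over $\R[p_1,\dots,p_k]$. Dividing by the $p_i$ and their Koszul generators gives an equivariant quasi-isomorphism $\cK(P_j;R_j')\to\cB_{a,b}$, where $2a=\deg u$ and $2b=\deg v$.

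Merging the factors $\cA_a$, we obtain a model of the form in i). Its invariant part is quasi-isomorphic to $\cK(S';R)$. By the previous proof, the cohomology of the latter is an exterior algebra on $\dim S'-\dim R=r-1$ generators. Moreover,
$$H^*(\cB_{a,b})^+=\gL(uv\eta),\qquad H^*(\cB_{a,b})^-=\R\langle u,\,v,\,u\eta,\,v\eta\rangle .$$
This gives the number of generators of $\gL$, assertion ii), and the Poincar\'e polynomial in iii). If $m\geq1$, a nonzero class $uv\eta$ annihilates the nonzero direct summand $H^*(F)^-$, so $H^*(F)$ is not free over the exterior algebra $H^*(F)^+$. If $m=0$, the cohomology is $\gL$ or $\gL\otimes\cA_{a_0}$. This proves iv).

For the criterion in iii), the model shows that $\sigma^*\neq1$ exactly when $\epsilon\neq1$. This holds exactly when $\nu$ is even and the nontrivial character $\chi^{\nu/2}|_H$ factors through $\gG$. Since $\ker\chi$ is connected, $\chi^{\nu/2}$ is the only possible square root of $\chi_f$. Finally, the kernel of $H\to\gG$ is $H^0Z_H(T)$. Indeed, every component of $H$ meets the normalizer of $T$, and an element of the normalizer fixes all Weyl group invariants exactly when it acts on $T$ as an element of the Weyl group of $H^0$.

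For v), consider the first two rows of Table~\ref{tab}, with the groups $GL_{2a}$ and $SO_{2a+2b}\times GL_{2a}$. The isotropy groups are $O_{2a}$ and $S(O_{2a}\times O_{2b})$. In both cases $\chi_f=\det^2$ and $\epsilon$ is the determinant on $O_{2a}$, so we obtain $\cA_a$ and $\cB_{a,b}$. For a direct product of such spaces, $f$ is the product of the equations and $\epsilon$ is the product of the characters. This gives any prescribed $\circ$-product.
\end{proof}

\section{Integral Monodromy and Other Relative Invariants}\label{limits}

We end with two examples that mark the limits of Theorem~\ref{main}. For finite $H$ we have $\gG(H)=1$, and we recover Damon's theorem that $\sigma^*=1$ rationally. He asks in \cite[\S1]{D1} whether $\sigma$ is then homotopic to the identity. In general it is not.

\begin{Example}
Let $\cE$ be the discriminant of binary cubics, an irreducible linear free divisor for $GL_2$. The stabilizer of $x^3+y^3$ in $SL_2$ is cyclic of order $3$, so $H_1(F;\Z)=\Z/3$. Since $\cE$ is irreducible, $f_*:H_1(\cU;\Z)\to H_1(\C^*;\Z)$ is an isomorphism. By the Wang sequence, $\sigma_*-1$ is therefore onto on $H_1(F;\Z)$. Hence $\sigma_*=-1$ on this group.
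\end{Example}

The hypothesis $f^{-1}(0)=\cE$ cannot be dropped from Theorem~\ref{main}.

\begin{Example}
Let $V=\C[t]/(t^4)$, with elements $x=\sum x_it^i$. Let $G$ be generated by the substitutions $t\mapsto\lambda t$ and by multiplication by the units $c\exp(\alpha t+\beta t^2)$. The Cayley cubic
$$f=x_0^2x_3-x_0x_1x_2+\tfrac13x_1^3$$
is $x_0^3$ times the coefficient of $t^3$ in $\log(x/x_0)$. So $f$ is a relative invariant, and $\{x_0f\neq0\}$ is an open orbit. The fiber $f^{-1}(1)$ is the disjoint union of $\C^*\times\C^2$, where $x_0\neq0$, and three copies of $\C^2$, where $x_0=0$. Its Euler characteristic is therefore $3$. The monodromy is multiplication by $e^{2\pi i/3}$. It has finite order and no fixed point, so its Lefschetz number is $0$. Hence it has order $3$ on rational cohomology.
\end{Example}

\end{document}
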